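\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ga}{\mathsf g}
\newcommand{\Ra}{\mathsf r}
\newcommand{\We}{\mathsf w}
\newcommand{\Kw}{\mathrm{Kw}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries The Optimal Constants in Talagrand's Operator Cotype Problem\\
for Banach Spaces and Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wu showed that, for $q=2$, the Rademacher cotype $q$ constant of an
operator can be much larger than both its Gaussian cotype $q$ constant and
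its $(q,1)$-summing norm. We find the order of the largest possible ratio
for every $q\ge2$ and every dimension $n$. It is
$\min\{\sqrt{\log n},n^{1/(2q)}\}$, and for fixed $q$ the ratio is
asymptotic to $\sqrt{2\log n}$. We also show that Talagrand's problem has a
negative answer for Banach lattices, where the optimal order is
$\min\{\sqrt{\log n}/\log\log n,\sqrt{q/(q-2)}\}$.
\end{abstract}

\section{Introduction}

Let $U:X\to Y$ be a nonzero bounded operator between real Banach spaces,
and let $2\le q<\infty$. For a finite sequence $x=(x_i)$ in $X$, put
\[
\Ga(x)=\E\Big\|\sum_i g_ix_i\Big\|,\qquad
\Ra(x)=\E\Big\|\sum_i\varepsilon_ix_i\Big\|,\qquad
\We(x)=\max_{\eta_i=\pm1}\Big\|\sum_i\eta_ix_i\Big\|,
\]
with independent standard Gaussians $g_i$ and independent uniform signs
$\varepsilon_i$. The Gaussian cotype constant $C_q^g(U)$, the Rademacher
cotype constant $C_q^r(U)$ and the summing norm $\|U\|_{q,1}$ are the
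suprema of $(\sum_i\|Ux_i\|^q)^{1/q}$ subject to $\Ga(x)\le1$,
$\Ra(x)\le1$ and $\We(x)\le1$, respectively. Since $\Ra\le\We$ and
$\Ra\le\sqrt{\pi/2}\,\Ga$, whenever the denominator is finite we have
\begin{equation}\label{eq:ratio}
T_q(U):=\frac{C_q^r(U)}{\max\{C_q^g(U),\|U\|_{q,1}\}}\ge\sqrt{2/\pi}.
\end{equation}

Talagrand's problem \cite[Research Problem 19.1.2]{Talagrand2021} is whether
$T_q(U)$ has a universal upper bound. There are two positive results. For
$X=\ell_\infty^n$ a universal bound follows from the theorem of Bednorz and
Lata\l a \cite{BednorzLatala2014}; see \cite[Section 19.1]{Talagrand2021}.
For a Banach lattice $X$ and $q>2$, Maurey \cite{Maurey} obtained a bound
depending only on $q$. Recently Wu \cite{Wu} gave a negative answer in
general. For large $n=2^k$, Wu used the Walsh--Hadamard matrix to construct
an operator on an $n$-dimensional space with $T_2(U)\ge c\sqrt{\log n}$.

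Let $\Lambda_q(n)$ be the supremum of $T_q(U)$ over all $U:X\to Y$ with
$\dim X\le n$. We determine its order in the whole range of $n$ and $q$.
Throughout, $c$, $C$ and the constants implicit in $\asymp$ are positive
and universal. In particular, they do not depend on $q$.

\begin{theorem}\label{thm:general}
For all $n\ge2$ and $2\le q<\infty$,
\[
\Lambda_q(n)\asymp\min\big\{\sqrt{\log n},\ n^{1/(2q)}\big\}.
\]
For each fixed $q$, $\Lambda_q(n)=(1+o(1))\sqrt{2\log n}$ as $n\to\infty$.
Both statements remain true if the supremum is restricted to identity
operators.
\end{theorem}

The lower bounds here come from Wu's space, with a free parameter in its
norm. Both positive results above concern lattices, so one might still
expect a universal bound in that class. Our principal result shows that
there is none, and gives the exact order of the failure. It requires a
different construction. Let $\Lambda_q^{\rm lat}(n)$ be the supremum of
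$T_q(U)$ when $X$ is a Banach lattice of dimension at most $n$, that is, a
space with a $1$-unconditional basis of length at most $n$.

\begin{theorem}\label{thm:lattice}
For all $n\ge16$ and $2\le q<\infty$,
\[
\Lambda_q^{\rm lat}(n)\asymp
\min\left\{\frac{\sqrt{\log n}}{\log\log n},\ \sqrt{\frac q{q-2}}\right\},
\]
where the second term is $+\infty$ if $q=2$.
\end{theorem}

Thus the lattice structure saves exactly a factor $\log\log n$ at $q=2$.
Moreover, the blow-up of Maurey's constant as $q\downarrow2$ is not reduced
by taking the Gaussian cotype into account.

Theorem~\ref{thm:lattice} also bears on Kwapie\'n's decomposition problem
\cite[Problem 1.3]{BednorzLatala2014},
\cite[Research Problem 19.1.3]{Talagrand2021}. As in \cite{Wu}, write
$\Kw(X)$ for the best $K$ such that each finite sequence $x$ in $X$ can be
split as $x=x'+x''$ with $\Ga(x')\le K\Ra(x)$ and $\We(x'')\le K\Ra(x)$.
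By the triangle inequality (see \cite[Exercise 19.1.4]{Talagrand2021}),
\begin{equation}\label{eq:kw}
T_q(U)\le2\Kw(X).
\end{equation}
Wu deduced that $\Kw(X)$ is unbounded. We obtain its optimal order for
lattices.

\begin{corollary}\label{cor:kw}
For $n\ge16$, the supremum of $\Kw(X)$ over Banach lattices of dimension at
most $n$ is of order $\sqrt{\log n}/\log\log n$.
\end{corollary}

\begin{corollary}\label{cor:infinite}
For every $2\le q<\infty$ there is a $(q,1)$-summing operator of Gaussian
cotype $q$ which is not of Rademacher cotype $q$. For $q=2$ its domain can
be chosen to have a symmetric basis.
\end{corollary}

\subsection*{Statement on A.I. Use}
The results and the text of this paper were produced by an A.I. system. No
independent verification by a human is claimed.

\section{Proof of Theorem \ref{thm:general}}

We use freely the Khintchine and Kahane inequalities, their Gaussian
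versions, symmetrization and the contraction principles; see \cite{LT}.

\subsection*{The lower bounds}
By \eqref{eq:ratio} and monotonicity in $n$, we may assume that $n$ is a
large power of two. Put $\mu_k=\E\max_{i\le k}|g_i|$. We first recall the
standard proof (compare \cite[Section 3]{KVW}) of
\begin{equation}\label{eq:linfty}
C_q^g(I_{\ell_\infty^n})\le\gamma_q(n):=\Big(\sum_{k\le n}\mu_k^{-q}\Big)^{1/q}.
\end{equation}
Given $(x_j)$ in $\ell_\infty^n$, partition the indices into sets
$J_1,\dots,J_n$ with $\|x_j\|_\infty=|x_j(a)|$ for $j\in J_a$. Let
$G_a=\sum_{j\in J_a}g_jx_j$ and $\sigma_a^2=\sum_{j\in J_a}\|x_j\|_\infty^2$.
The $G_a$ are independent and symmetric, so
\[
\E\max_a\sigma_a|g_a|=\E\max_a|G_a(a)|
\le\E\Big\|\sum_a\varepsilon_aG_a\Big\|_\infty=\Ga(x).
\]
Hence the $k$th largest $\sigma_a$ is at most $\Ga(x)/\mu_k$. Since
$\sum_j\|x_j\|_\infty^q\le\sum_a\sigma_a^q$, this gives \eqref{eq:linfty}.

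Let $H$ be the orthogonal Walsh--Hadamard matrix of order $n$, whose
entries are $\pm n^{-1/2}$, and let $s\ge\sqrt{2\log(2n)}$. Following
\cite{Wu}, let $X$ be $\R^n$ with the norm
\[
\|x\|=\max\{\|x\|_\infty,\|Hx\|_\infty/s\}.
\]
We have $\E\|H\varepsilon\|_\infty\le\sqrt{2\log(2n)}$, so testing on the
unit vectors gives
\begin{equation}\label{eq:Hr}
C_q^r(I_X)\ge\frac{n^{1/q}}{1+\sqrt{2\log(2n)}/s}.
\end{equation}
If $\We(x)\le1$, then $\|x_j\|\le1$, $\sum_j\|x_j\|_1\le n$ and
$\sum_j\|Hx_j\|_1\le ns$. As
$\|x_j\|\le n^{-1/2}(\|Hx_j\|_1+\|x_j\|_1/s)$, we get
$\sum_j\|x_j\|\le2s\sqrt n$. Therefore
\begin{equation}\label{eq:Hw}
\|I_X\|_{q,1}\le(2s\sqrt n)^{1/q}.
\end{equation}
If $\Ga(x)\le1$, then $\|Hx_j\|_\infty/s\le\sqrt{\pi/2}$ and
$\sum_j\|Hx_j\|_\infty^2\le\sum_j\|x_j\|_2^2\le\pi n/2$. Also, $X$ embeds
isometrically in $\ell_\infty^{2n}$. These two observations and
\eqref{eq:linfty} give
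\begin{equation}\label{eq:Hg}
C_q^g(I_X)\le\min\big\{\gamma_q(n)+2(n/s^2)^{1/q},\ \gamma_q(2n)\big\}.
\end{equation}

For fixed $q$, take $s=n^{1/4}$. Since $\mu_k\sim\sqrt{2\log k}$, we have
$\gamma_q(n)\sim n^{1/q}/\sqrt{2\log n}$. Thus
\eqref{eq:Hr}--\eqref{eq:Hg} give $T_q(I_X)\ge(1-o(1))\sqrt{2\log n}$.

For the uniform bound, take $s=\sqrt{2\log(2n)}$. Splitting the sum at
$k=\sqrt n$ shows that
$\gamma_q(2n)\le C(n^{1/(2q)}+n^{1/q}/\sqrt{\log n})$. Hence
\[
T_q(I_X)\ge c\min\big\{\sqrt{\log n},\ (\sqrt n/s)^{1/q}\big\}.
\]
If $q\ge\log s$, then $s^{1/q}\le e$. If $q<\log s$, then
$(\sqrt n/s)^{1/q}\ge(\sqrt n/s)^{1/\log s}\ge\sqrt{\log n}$ for large
$n$. The required bound follows in both cases.

\subsection*{The upper bounds}
Let $\dim X\le n$ and $\Ra(x)\le1$. By John's theorem there is a Euclidean
norm with $|\cdot|\le\|\cdot\|\le\sqrt n\,|\cdot|$. Then
$\sum_i|x_i|^2\le C$ and $\sum_i\|x_i\|^2\le Cn$. The classical truncation
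of the Gaussians, at level $r=\sqrt{2\log n}$, gives
\[
\Ga(x)\le r+C\sqrt n\,\big(\E g^2\one_{\{|g|>r\}}\big)^{1/2}\le r+C\sqrt r.
\]
So $T_q(U)\le r+C\sqrt r$. It remains to prove
$T_q(U)\le Cn^{1/(2q)}$ when $n$ is large and
$n^{1/(2q)}\le\sqrt{\log n}$.

Normalize $\|U\|_{q,1}=1$, so that $\|U\|\le1$. We use random selection, as
in Talagrand's proof of the Alon--Milman theorem \cite{Talagrand1995}. Fix
$t>0$, and suppose that $J=\{i:\|Ux_i\|>t\}$ has $m\ge1$ elements. Let
$(\delta_i)_{i\in J}$ be independent $\{0,1\}$-valued variables of mean
$m^{-1/2}$. By symmetrization and contraction,
\[
\E\sup_{\|x^*\|\le1}\sum_{i\in J}\delta_i|x^*(x_i)|
\le\sup_{\|x^*\|\le1}\Big(\sum_{i\in J}x^*(x_i)^2\Big)^{1/2}
+2\E\sup_{\|x^*\|\le1}\sum_{i\in J}\varepsilon_i\delta_i|x^*(x_i)|\le C.
\]
The left side is $\E\,\We((\delta_ix_i)_{i\in J})$, which is at least
$t\,\E(\sum_i\delta_i)^{1/q}$. By the Paley--Zygmund inequality,
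$\sum_i\delta_i\ge\sqrt m/2$ with probability at least $1/8$. Hence
$m\le(C/t)^{2q}$. Now take $t_0=n^{-1/(2q-2)}$. Then
\[
\sum_i\|Ux_i\|^q
\le Cn\,t_0^{q-2}+\sum_{k\ge0}(2^{k+1}t_0)^q\Big(\frac C{2^kt_0}\Big)^{2q}
\le\big(C'n^{1/(2q-2)}\big)^q,
\]
with $C'$ universal. In the range under consideration
$q\ge\log n/\log\log n$, so $n^{1/(2q-2)}\le Cn^{1/(2q)}$. This proves
Theorem~\ref{thm:general}.

\section{Proof of Theorem \ref{thm:lattice}: the upper bound}

Let $X$ be a lattice of functions on a set of at most $n$ points, and let
$\Ra(x)\le1$. Put $u=(\sum_ix_i^2)^{1/2}$. Khintchine's inequality gives
$u\le\sqrt2\,\E|\sum_i\varepsilon_ix_i|$ pointwise, so $\|u\|\le\sqrt2$. We
use the convention $0/0=0$.

The dimension-free bound is Maurey's. His theorem, with the constant
recorded in \cite[Theorem 2.2]{Junge}, states that for $q>2$ and
$V:C(K)\to Y$,
\[
\Big(\sum_i\|Vf_i\|^q\Big)^{1/q}
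\le C\Big(\frac12-\frac1q\Big)^{-(1-1/q)}\|V\|_{q,1}
\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_\infty .
\]
Apply it to $Vf=U(uf)$ and $f_i=x_i/u$, noting that
$\|V\|_{q,1}\le\|u\|\,\|U\|_{q,1}$. With $a=2q/(q-2)$, the constant is
$Ca^{1/2+1/a}$, and $a^{1/a}\le2$. Thus $T_q(U)\le C\sqrt{q/(q-2)}$.

By \eqref{eq:kw}, the other bound follows from
\begin{equation}\label{eq:kwupper}
\Kw(X)\le C\frac{\sqrt{\log n}}{\log\log n}.
\end{equation}
To prove this, we move a logarithmic cutoff from the vectors to the
Gaussians. The error is a commutator of the kind familiar from the work of
Kalton and Peck \cite{KaltonPeck}. Put
\[
P=\sqrt{\log n},\qquad L=\log P,\qquad
\chi(s)=1-\min\{1,L^{-1}\log_+|s|\}.
\]
Then $|s\chi(s)|\le P/L$ and $0\le1-\chi(s)\le|s|/L$ for all real $s$.
Define pointwise
\[
s_i=Px_i/u,\qquad x_i'=\chi(s_i)x_i,\qquad x_i''=x_i-x_i'.
\]
We have $\sum_i|x_i''|\le L^{-1}\sum_is_ix_i=Pu/L$, and so
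$\We(x'')\le\sqrt2P/L$.

For the Gaussian part, set $Z(s,g)=Lsg(\chi(s)-\chi(g))$. Then
\begin{equation}\label{eq:comm}
\sum_ig_ix_i'=\sum_ig_i\chi(g_i)x_i+\frac u{PL}\sum_iZ(s_i,g_i).
\end{equation}
By contraction, the first sum on the right has expected norm at most $P/L$.
Next, $|Z(s,g)|\le|sg|\,\big|\log_+|s|-\log_+|g|\big|$, and
$ab|\log(a/b)|\le\max\{a,b\}^2/e$ for $a,b>0$. Therefore
\[
|Z(s,g)|\le\frac{s^2+g^2}e\quad(|s|\ge1),\qquad
|Z(s,g)|\le\frac{|s|g^2}e\quad(|s|\le1).
\]
The function $Z$ is odd in $g$, we have $\E e^{g^2/e}<\infty$, and
$\cosh(sy)\le1+s^2\cosh y$ for $|s|\le1$. It follows that
\[
\E e^{\pm Z(s,g)}=\E\cosh Z(s,g)\le e^{Cs^2}\qquad(s\in\R).
\]
Since $\sum_is_i^2\le P^2$ at each point, Jensen's inequality yields
\[
\E\Big\|\sum_iZ(s_i,g_i)\Big\|_\infty\le\log\big(2ne^{CP^2}\big)\le C'P^2.
\]
Thus the last term of \eqref{eq:comm} has expected norm at most $CP/L$.
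Hence $\Ga(x')\le CP/L$, which proves \eqref{eq:kwupper}.

\section{Proof of Theorem \ref{thm:lattice}: the lower bound}

Let $L$ now be an integer larger than a suitable universal constant, and
put
\[
\lambda=2^L,\qquad P=L\lambda,\qquad N=\lceil e^{500P^2}\rceil,\qquad
\sigma=\frac1{3\lambda^2}.
\]
We construct a lattice $X$ of dimension $N^9$ and an operator
$U:X\to\ell_\infty^N$ such that
\begin{equation}\label{eq:goal}
T_q(U)\ge c\lambda\qquad\text{whenever }\lambda^2\le q/(q-2).
\end{equation}

The lattice consists of functions on a set of sparse vectors $t\in\R^N$.
These have small and large entries, and $U$ reads only the small ones. The
small entries have equal $\ell_2$-mass on many dyadic scales, a device
familiar from the comparison of $2$-summing and $(2,1)$-summing norms on
$\ell_\infty^n$ \cite{Jameson,MST}. To bound a Gaussian sum from below, we
correlate the small entries with the Gaussians. This gives $t$ a large
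conditional mean. The role of the large entries is to cancel that mean
through a telescoping sum of $L$ terms.

\subsection*{The random vector}
Consider the disjoint sets
\[
A=\{2^{-k}/L:\ 2\le k\le2L+1\},\qquad
B=\{2^{-k}:\ 3L<k\le3L+\lambda^2\}.
\]
Let $\tau$ be a symmetric random variable with
\[
\Prob(|\tau|=a)=\frac1{a^2LN}\quad(a\in A),\qquad
\Prob(|\tau|=a)=\frac1{a^2\lambda^2N}\quad(a\in B),
\]
and with its remaining mass at $0$. Put $b(\tau)=\tau\one_{\{|\tau|\in B\}}$.
Then $|b(\tau)|\le\lambda^{-3}$ and
\begin{equation}\label{eq:tau}
\Prob(\tau\ne0)\le\frac{e^{2\lambda^2}}N,\quad
\E\tau^2=\frac3N,\quad
\E b(\tau)^2=\frac1N,\quad
\E|b(\tau)|\le\frac{2^{3L+\lambda^2}}N.
\end{equation}
Let $t=(t_1,\dots,t_N)$ consist of independent copies of $\tau$,
independent of the Gaussians, and let $|t|$ be its Euclidean norm. A
subscript on $\E$ indicates the variable being integrated.

Let $W$ be the set of $w\in\{1,2,4,8,\dots\}^N$ with $\sum_iw_i^2\le5N$.
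For $w\in W$ put $y_i(\tau)=\lambda w_ib(\tau)$, and abbreviate
$y_i=y_i(t_i)$. The nonzero values of $|y_i|$ lie in $2^{\mathbb Z}$, and
\begin{equation}\label{eq:y}
\sum_i\E y_i^2\le5\lambda^2,\qquad
\sum_i\Prob(|y_i|=\theta)\le5\theta^{-2}\quad(\theta\in2^{\mathbb Z}).
\end{equation}

\subsection*{Two couplings}
We treat two cases in parallel, one for the summing norm and one for the
Gaussian cotype:
\begin{align*}
\text{(S)}\qquad&\xi(g)=\sgn g,
&&m_i(\tau)=y_i(\tau)\one_{\{1/P<|y_i(\tau)|\le1\}};\\
\text{(G)}\qquad&\xi(g)=\sqrt{\pi/2}\,g,
&&m_i(\tau)=y_i(\tau)\one_{\{|y_i(\tau)|\le1\}}.
\end{align*}

\begin{lemma}\label{lem:coupling}
For each $w\in W$, and in each of the two cases, there are functions
$\rho_i(g,\tau)\ge0$, $1\le i\le N$, such that:
\begin{enumerate}
\item[(a)] $\E_g\rho_i=1$ for every $\tau$, and $\E_\tau\rho_i=1$ for every $g$;
\item[(b)] $\E_g[\xi\rho_i]=m_i(\tau)$ and $\E_g[\xi^2\rho_i]\le C\lambda^2$
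for every $\tau$;
\item[(c)] the functions $\Delta_i(g)=\E_\tau[\tau\rho_i]$ satisfy
$\sum_i\E|\Delta_i(g)|\le C$;
\item[(d)] $\prod_i\E\rho_i^{1+\sigma}\le e^{400\sigma P^2}$.
\end{enumerate}
As functions of $g$, the $\rho_i$ are constant on the cells of a fixed
partition of $\R$ into at most $2L+3$ sets.
\end{lemma}

\begin{proof}
Put $d_i=\E[\tau m_i(\tau)]$, so that $0\le d_i\le\lambda w_i/N$. Since
$x^\sigma\le1+\sigma(x-1)$ for $x\ge0$, every $\rho\ge0$ with $\E_g\rho=1$
satisfies
\begin{equation}\label{eq:chi2}
\E_g\rho^{1+\sigma}\le1+\sigma\E_g(\rho-1)^2.
\end{equation}

In case (S), take
\begin{equation}\label{eq:plain}
\rho_i(g,\tau)=1+m_i(\tau)\sgn g.
\end{equation}
Properties (a) and (b) are immediate, and (d) follows from \eqref{eq:chi2}
and \eqref{eq:y}. For (c), we have $\Delta_i=d_i\sgn g$ and
\[
\sum_id_i\le\lambda^{-3}\sum_i\E|m_i(\tau)|
\le\lambda^{-3}\sum_{\theta\in2^{\mathbb Z},\ \theta>1/P}\frac5\theta
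\le\frac{10P}{\lambda^3}\le10.
\]

In case (G), use \eqref{eq:plain} for the indices with $w_i>\lambda$. They
satisfy (a) and (b), and contribute at most $\sum_iw_i^2/N\le5$ to (c). For
the other indices we modify \eqref{eq:plain}.

For $R=1,2,4,\dots,\lambda$, choose $r_R\ge0$ so that
$\E\big(|\xi|\bigm||g|>r_R\big)=R$, and set
\[
\psi_R(g)=\frac{\sgn(g)\one_{\{|g|>r_R\}}}{\Prob(|g|>r_R)}.
\]
We have $r_1=0$ and $r_R\le R$. Standard Gaussian tail estimates give
\begin{equation}\label{eq:psi}
\psi_1=\sgn,\quad \E|\psi_R|=1,\quad \E[\xi\psi_R]=R,\quad
\E[\xi^2|\psi_R|]\le CR^2,\quad |\psi_R|\le e^{2R^2}.
\end{equation}
Suppose $w_i\le\lambda$. For each of the $L$ values
$R=1,2,4,\dots,\lambda/2$, the number $a_{i,R}=R/(2w_iP)$ belongs to $A$,
because $2w_i\lambda/R$ is a power of two between $4$ and $2\lambda^2$. Put
$\kappa_i=d_iN/(2\lambda w_i)\in[0,1/2]$ and define
\[
\rho_i(g,\pm a_{i,R})
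=\frac{|\psi_R(g)|+|\psi_{2R}(g)|}2
\mp\kappa_i\Big(\psi_R(g)-\frac12\psi_{2R}(g)\Big).
\]
By \eqref{eq:psi}, these functions of $g$ have mean $1$ and take values in
$[0,e^{9R^2}]$. They are orthogonal to $\xi$, and $m_i(\pm a_{i,R})=0$, so
they satisfy (b). At all other nonzero values of $\tau$, keep
\eqref{eq:plain}. Finally, put
\[
\rho_i(g,0)=1-\frac{\E_\tau[(\rho_i(g,\tau)-1)\one_{\{\tau\ne0\}}]}{\Prob(\tau=0)},
\]
which ensures that $\E_\tau\rho_i=1$. The function $\rho_i(\cdot,0)$ has
mean $1$. It is even, because $\rho_i(-g,-\tau)=\rho_i(g,\tau)$ for
$\tau\ne0$. By \eqref{eq:tau},
\[
|\rho_i(g,0)-1|\le2e^{5\lambda^2}/N\le N^{-1/2}.
\]
This proves nonnegativity, (a) and (b).

For (c), note that $\kappa_ia_{i,R}\Prob(|\tau|=a_{i,R})=d_i/R$. Hence
\[
\Delta_i=d_i\psi_1-d_i\sum_{R=1,2,4,\dots,\lambda/2}
\Big(\frac{\psi_R}R-\frac{\psi_{2R}}{2R}\Big)
=\frac{d_i}\lambda\,\psi_\lambda .
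\]
So $\E|\Delta_i|\le w_i/N$, and these numbers sum to at most $5$.

For (d), since $9\sigma R^2\le1$ for $R\le\lambda/2$, we have
\[
\E_g\rho_i(g,\pm a_{i,R})^{1+\sigma}\le e^{9\sigma R^2}\le1+18\sigma R^2.
\]
Moreover $\sum_RR^2\,\Prob(|\tau|=a_{i,R})=4w_i^2P^2/N$. Using
\eqref{eq:chi2} for all remaining pairs $(i,\tau)$, we obtain
\[
\sum_i\big(\E\rho_i^{1+\sigma}-1\big)
\le\sigma\,(360P^2+5\lambda^2+1)\le400\sigma P^2,
\]
which gives (d). The partition of $\R$ is determined by $\sgn g$ and by the
position of $|g|$ among the thresholds $r_R$.
\end{proof}

Write
\[
F(g,t)=\prod_{i=1}^N\rho_i(g_i,t_i),
\]
where now $g=(g_1,\dots,g_N)$. By (d) and the choice of $N$,
\begin{equation}\label{eq:tail}
\E[F\one_{\{F>N\}}]\le N^{-\sigma}\E F^{1+\sigma}
\le e^{-100\sigma P^2}\le e^{-L^2}.
\end{equation}

\subsection*{The lattice and the operator}
Let $\mathcal F$ consist of the following functions of $t$:
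\begin{gather*}
N|b(t_i)|,\qquad Nb(t_i)^2\one_{\{|t|^2\le7\}},\qquad
\sum_jy_j^2,\qquad \sum_j|y_j|^{4/3}\one_{\{|y_j|>1\}},\\
\E_g[F\one_{\{F>N\}}],\qquad
F(g,t)\one_{\{F(g,t)\le N\}}\,|\langle t,\eta\rangle|.
\end{gather*}
Here $i\le N$, $w\in W$, $g\in\R^N$, $\eta\in\{-1,1\}^N$ and the case (S)
or (G) are arbitrary. All these functions take values in $[0,N^2]$, since
$|y_j|\le w_j$ and $|t_j|\le1$. We have $|W|\le N^N$, and for each $w$ and
each case there are at most $(2L+3)^N$ different functions $F(g,\cdot)$.
Hence $|\mathcal F|\le e^{N^2}$.

Draw $N^9$ independent copies of $t$. By Hoeffding's inequality, the sample
average of a given $h\in\mathcal F$ differs from $\E_th$ by more than $1/N$
with probability at most $2e^{-2N^3}$. We can therefore fix a list $\Omega$
of $N^9$ values of $t$ such that
\begin{equation}\label{eq:sample}
\Big|\int h-\E_th\Big|\le\frac1N\qquad(h\in\mathcal F),
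\end{equation}
where $\int$ denotes the average over $\Omega$. Repeated entries are
regarded as distinct points.

Let $\mathcal M$ be the set of functions $h:\Omega\to[0,N]$ such that
\[
\int h(t)\,|\langle t,\eta\rangle|\le1\qquad\text{for all }\eta\in\{-1,1\}^N.
\]
Let $X$ be $\R^\Omega$ with the lattice norm
\[
\|f\|=\max\Big\{\sup_{h\in\mathcal M}\int h|f|,\ \
\Big(\int f^4\Big)^{1/4},\ \ \frac{\|f\|_\infty}P\Big\},
\]
and define $U:X\to\ell_\infty^N$ by
\[
(Uf)_i=N\int f(t)\,b(t_i).
\]
By \eqref{eq:tau} and \eqref{eq:sample},
\begin{equation}\label{eq:opnorm}
\|U\|\le P\,(2^{3L+\lambda^2}+1)\le e^{\lambda^2}/\lambda .
\end{equation}

\subsection*{The Rademacher cotype}
Put $x_i(t)=t_i\one_{\{|t|^2\le7\}}$ and $f=\sum_i\varepsilon_ix_i$. The
first term in $\|f\|$ is at most $1$, by the definition of $\mathcal M$.
Since $\sum_ix_i^2\le7$ pointwise, we also have $\E\int f^4\le C$ and
$\E\|f\|_\infty\le\sqrt{14\log(2N^9)}\le CP$. Thus $\Ra(x)\le C$. By
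\eqref{eq:sample}, independence and Markov's inequality,
\[
(Ux_i)_i\ge\Prob\Big(\sum_{j\ne i}t_j^2\le6\Big)-\frac1N\ge\frac13 .
\]
Consequently
\begin{equation}\label{eq:rad}
C_q^r(U)\ge cN^{1/q}.
\end{equation}

\subsection*{The Gaussian cotype and the summing norm}

\begin{lemma}\label{lem:main}
Let $z=(z_1,\dots,z_N)$ be a sequence in $X$ with $\We(z)\le1$ or
$\Ga(z)\le1$. Then $\int\sum_iy_iz_i\le C$ for every $w\in W$.
\end{lemma}

\begin{proof}
Use case (S) if $\We(z)\le1$, and case (G) otherwise. Put
$G=\sum_i\xi(g_i)z_i$ and $u=(\sum_iz_i^2)^{1/2}$. In both cases
$\E\|G\|^2\le C$ and $\|u\|\le C\E\|G\|\le C$. In particular,
$\|u\|_\infty\le CP$ and $\int u^4\le C$.

We first show that
\begin{equation}\label{eq:middle}
\int\sum_im_i(t_i)z_i(t)\le C.
\end{equation}
By (a) and (b), the left side equals $\E_g\int FG$. We split it according
to whether $F\le N$.

For fixed $g$, the function $F(g,\cdot)$ is the density of a product
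probability measure with respect to the law of $t$. Under this measure
$t_i$ has mean $\Delta_i(g_i)$. Separating the mean of
$\langle t,\eta\rangle$ from its fluctuation, we get for every $\eta$
\[
1+\E_t\big[F\,|\langle t,\eta\rangle|\big]\le D(g):=
1+\sum_i|\Delta_i(g_i)|
+\Big(\sum_i\E_\tau[\tau^2\rho_i(g_i,\tau)]\Big)^{1/2}.
\]
The variables $|\Delta_i(g_i)|$ are independent and at most $1$, so by (c)
their sum has second moment at most $C$. The last term has second moment
$3$, by (a) and \eqref{eq:tau}. Hence $\E D^2\le C$. By \eqref{eq:sample},
the function $F\one_{\{F\le N\}}/D(g)$ belongs to $\mathcal M$ for every
$g$. Therefore
\[
\E_g\int F\one_{\{F\le N\}}|G|\le\E\big[D\,\|G\|\big]\le C.
\]

For fixed $t$, the function $F(\cdot,t)$ is likewise the density of a
product probability measure. By (b),
\[
\E_g[FG(t)^2]\le\Big(\sum_im_i(t_i)z_i(t)\Big)^2+C\lambda^2u(t)^2
\le CP^2\Big(\sum_iy_i^2+\lambda^2\Big).
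\]
By \eqref{eq:y} and \eqref{eq:sample}, the average of this over $\Omega$ is
at most $CP^2\lambda^2$. The Cauchy--Schwarz inequality, \eqref{eq:tail}
and \eqref{eq:sample} now give
\[
\E_g\int F\one_{\{F>N\}}|G|\le CP\lambda\,\big(e^{-L^2}+1/N\big)^{1/2}\le C,
\]
because $P\lambda=L4^L$. This proves \eqref{eq:middle}.

It remains to treat $y_i-m_i(t_i)$. For the terms with $|y_i|>1$, use the
Cauchy--Schwarz inequality in $i$, the bound
$\|\cdot\|_{\ell_2}\le\|\cdot\|_{\ell_{4/3}}$ and H\"older's inequality.
With \eqref{eq:y} and \eqref{eq:sample}, these give
\begin{align*}
\int\sum_i|y_iz_i|\one_{\{|y_i|>1\}}
&\le\Big(\int\sum_i|y_i|^{4/3}\one_{\{|y_i|>1\}}\Big)^{3/4}
\Big(\int u^4\Big)^{1/4}\\
&\le C\Big(1+5\sum_{k\ge1}2^{-2k/3}\Big)^{3/4}.
\end{align*}
This finishes case (G). In case (S) there are also the terms with
$|y_i|\le1/P$. They contribute at most $1$, because $\We(z)\le1$ implies
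$\sum_i|z_i|\le P$ pointwise.
\end{proof}

Now let $f=(f_j)$ be any finite sequence in $X$ with $\We(f)\le1$ or
$\Ga(f)\le1$. Partition its indices into $J_1,\dots,J_N$ so that
$\|Uf_j\|_\infty=|(Uf_j)_i|$ for $j\in J_i$. Put
$\zeta_i=(\sum_{j\in J_i}\|Uf_j\|_\infty^2)^{1/2}$. Choose coefficients
with $\sum_{j\in J_i}c_j^2\le1$ such that $z_i=\sum_{j\in J_i}c_jf_j$
satisfies $(Uz_i)_i=\zeta_i$. Then $\We(z)\le\We(f)$, since $|c_j|\le1$.
Also $\Ga(z)\le\Ga(f)$, since the covariance of $\sum_ig_iz_i$ is dominated
by that of $\sum_jg_jf_j$. So Lemma~\ref{lem:main} gives
\[
\frac\lambda N\sum_iw_i\zeta_i\le C\qquad(w\in W).
\]
Every $v\in[0,\infty)^N$ with $\sum_iv_i^2=N$ is dominated by some
$w\in W$: round $\max\{v_i,1\}$ up to a power of two, so that
$w_i^2\le4v_i^2+1$. It follows that
\[
\Big(\sum_j\|Uf_j\|_\infty^2\Big)^{1/2}
=\Big(\sum_i\zeta_i^2\Big)^{1/2}\le\frac{C\sqrt N}\lambda .
\]
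Since $\|f_j\|\le2$, we can combine this with \eqref{eq:opnorm} to obtain
\[
\max\{C_q^g(U),\|U\|_{q,1}\}
\le\Big(\frac{C\sqrt N}\lambda\Big)^{2/q}
\Big(\frac{2e^{\lambda^2}}\lambda\Big)^{1-2/q}
\le\frac{C'N^{1/q}}\lambda\,e^{\lambda^2(q-2)/q}.
\]
Together with \eqref{eq:rad}, this proves \eqref{eq:goal}.

Finally, $\dim X=N^9\le\exp(5000L^24^L)$. Given $n$ and $q$, take the
largest integer $L$ such that
\[
5000L^24^L\le\log n,\qquad 4^L\le q/(q-2).
\]
If $L$ exceeds the universal threshold required above, then
\eqref{eq:goal} and the maximality of $L$ give
\[
\Lambda_q^{\rm lat}(n)\ge c\,2^L
\ge c'\min\left\{\frac{\sqrt{\log n}}{\log\log n},\ \sqrt{\frac q{q-2}}\right\}.
\]
If no $L$ above the threshold satisfies both conditions, this minimum is
bounded by a universal constant, and \eqref{eq:ratio} suffices. This proves
Theorem~\ref{thm:lattice}.

\section{Proofs of the corollaries}

The upper bound in Corollary~\ref{cor:kw} is \eqref{eq:kwupper}. The lower
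bound follows from \eqref{eq:kw} and Theorem~\ref{thm:lattice} with $q=2$.

For Corollary~\ref{cor:infinite}, Theorem~\ref{thm:general} and rescaling
give operators $U_k:X_k\to Y_k$ on finite-dimensional spaces with
\[
\max\{C_q^g(U_k),\|U_k\|_{q,1}\}\le2^{-k},\qquad C_q^r(U_k)\ge k.
\]
Let $U=\bigoplus_kU_k$ act between the $\ell_2$-sums. The triangle
inequality gives $C_q^g(U)\le1$ and $\|U\|_{q,1}\le1$, whereas
$C_q^r(U)=\infty$. For $q=2$, Theorem~\ref{thm:lattice} allows us to take
the $X_k$ to be lattices, so the domain of $U$ has an unconditional basis.
By Lindenstrauss \cite{Lindenstrauss}, every space with an unconditional
basis is isomorphic to a complemented subspace of a space with a symmetric
basis. Composing $U$ with the corresponding projection completes the proof.

\end{document}
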